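\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Supersymmetric Janus Solutions with Seventy Scalars:\\
A Classification and a Convergent Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the supersymmetric AdS$_3$-sliced solutions of four-dimensional $SO(8)$ gauged supergravity that approach the maximally supersymmetric vacuum, keeping all 70 scalars. They correspond one-to-one to the points of the K\"ahler quotient of $\Lambda^3\mathbb C^7$ by $SO(7)$, which has real dimension 28. Near the origin every point gives a regular two-sided Janus solution, and we construct it as a uniformly convergent perturbative series. The logarithmic coefficient of the entanglement entropy generates the canonical map between the data on the two sides of the interface. Its leading term is an explicit quartic invariant.
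\end{abstract}

\maketitle

\section{Introduction}

A conformal interface joins two conformal field theories along a wall and preserves the conformal group of the wall. In the AdS/CFT correspondence \cite{Maldacena} it is described by a Janus solution \cite{BGH}, a domain wall whose slices are anti-de Sitter spaces. For the theory of M2-branes \cite{ABJM}, such solutions can be sought in ${\cal N}=8$, $SO(8)$ gauged supergravity \cite{dWN}. This theory has 70 scalars, and one usually imposes a symmetry that removes most of them.

The first M-theory Janus solution has $SO(4)\times SO(4)$ symmetry \cite{DEGK}. Bobev, Pilch and Warner \cite{BPW} derived BPS equations for three truncations with one complex scalar, invariant under $SO(4)\times SO(4)$, $SU(3)\times U(1)^2$ and $G_2$. They solved the first exactly and the other two numerically; see \cite{PTW,Arav} for further analysis and \cite{KM} for other truncations. Kim and Kim \cite{KK} treated the same three models by an expansion around the vacuum. They displayed the solutions to third order and applied them to entanglement entropy, without addressing convergence. Analytic solutions with three complex scalars were found later, but these are generically non-supersymmetric \cite{ACG}. Recent results on analytic Janus solutions \cite{Gautason} and on their entropy \cite{AR} concern truncations of five-dimensional supergravity. To our knowledge the general supersymmetric solution of the $SO(8)$ theory has not been described, even at small amplitude.

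In this paper we remove the truncation and put the perturbative construction on a rigorous footing. By a \emph{BPS solution} we mean an AdS$_3$-sliced background together with one $(0,1)$ supersymmetry preserved by it. Solutions related by $SO(8)$ or by a shift of the radial coordinate $\mu$ are identified. We prove the following.

\begin{enumerate}
\item[(i)] The BPS solutions whose scalars tend to the ${\cal N}=8$ vacuum as $\mu\to-\infty$ correspond one-to-one to the points of
\begin{equation}
\mathfrak M=\{w\in\Lambda^3\mathbb C^7:\ \im(\bar w\cdot Tw)=0\ \text{ for all }T\in\mathfrak{so}(7)\}/SO(7).
\label{moduli}
\end{equation}
The point is the leading coefficient $w_-$ of the scalars at that end, and it need not be small. The real dimension of $\mathfrak M$ is 28.

\item[(ii)] The solutions that return to this vacuum as $\mu\to+\infty$ form an open set $\mathfrak U\subset\mathfrak M$ containing the origin. For small $w_-$ their expansion in $w_-$ converges uniformly on the whole $\mu$ line. Every order is obtained by elementary integration.

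\item[(iii)] For a disk of radius $R$ centered on the interface, the entanglement entropy contains a term $(L^2I/2G_N)\log R$. Throughout $\mathfrak U$,
\begin{equation}
dI=\im(\bar w_+\cdot dw_+)-\im(\bar w_-\cdot dw_-),
\label{firstlaw}
\end{equation}
where $w_+$ is the coefficient at the other end. The expansion of $I$ starts with the quartic invariant \eqref{I4}.
\end{enumerate}

Each model of \cite{BPW,KK} is a two-parameter subfamily of $\mathfrak M$. Our method is to write the BPS equations as a Hamiltonian system on the space of scalars and spinor directions. The geometry of this space, and the idea that some supersymmetry conditions form a moment map, come from the study of $SU(7)$ structures in flux vacua \cite{PW,ASTW}. We then rescale the variables, in the spirit of McGehee's treatment of collisions \cite{McGehee}, so that both AdS boundaries become ordinary points of an analytic differential equation.

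Sec.~\ref{sec2} derives the Hamiltonian system. Sec.~\ref{sec3} proves (i) and (ii), Sec.~\ref{sec4} proves (iii), and Sec.~\ref{sec5} discusses what remains open. The appendices verify the field equations and show that the $G_2$ model has no rational conserved charge.

\section{Action and BPS equations}\label{sec2}

The scalars are described by ${\cal V}\in E_{7(7)}$. Its Maurer--Cartan form splits into a self-dual part $P^{ijkl}$ and an $SU(8)$ connection, which we write as $Dn=dn+Qn$ on the fundamental representation. Complex conjugation raises and lowers the indices $i,j,\ldots=1,\dots,8$. The kinetic terms are $\frac12R-\frac1{12}|P|^2$, and we set the AdS$_4$ radius $L=1/\sqrt2g$ to one.

We use the following standard formulas \cite{dWN,dWST,LST}. With vanishing vector fields, the fermions vary as
\begin{equation}
\delta\psi^i_M=2D_M\epsilon^i+A_1^{ij}\gamma_M\epsilon_j,\qquad
\delta\chi^{ijk}=-2\sqrt2\,P_M^{ijkl}\gamma^M\epsilon_l-\sqrt2\,A_{2\,l}{}^{ijk}\epsilon^l .
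\label{susy}
\end{equation}
The gradient and Maurer--Cartan identities are
\begin{equation}
DA_1^{ij}=\tfrac13A_2{}^{(i}{}_{klm}P^{j)klm},\qquad
D^2n^i=-\tfrac13P^{iklm}\wedge P_{jklm}\,n^j .
\label{identities}
\end{equation}
The $T$-tensor is
\begin{equation}
{\cal T}_k{}^{lij}=-\tfrac34A_{2\,k}{}^{lij}+\tfrac32\delta_k^{[i}A_1^{j]l}
\ \propto\ (u+v)^{ij}{}_{IJ}\,(Q^{IJ})^l{}_k .
\label{Ttensor}
\end{equation}
Here $Q^{IJ}$ is the connection evaluated on the $SO(8)$ generator labeled by $IJ$. The $28\times28$ matrix $u+v$ is built from the blocks of $\cal V$, and is invertible because $\cal V$ is symplectic.

Our ansatz is
\begin{equation}
ds^2=d\mu^2+e^{2A(\mu)}ds^2({\rm AdS}_3),\qquad {\cal V}={\cal V}(\mu),\qquad \rho\equiv e^{-A},
\end{equation}
with slices of unit radius. The isometries allow no field strength, and we set the vectors to zero.

The Killing spinors form a finite-dimensional representation of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. They are determined by their value at a point, so this representation contains only doublets of the diagonal $\mathfrak{sl}_2$ fixing that point. It is therefore a sum of copies of $(\mathbf2,\mathbf1)$ and $(\mathbf1,\mathbf2)$. Each copy has the form $\epsilon^i=\xi^i(\mu)\varepsilon$, where $\varepsilon$ is an AdS$_3$ Killing spinor with $\gamma_3\varepsilon=-\varepsilon^*$. The reduction in Sec.~4 of \cite{BPW} turns \eqref{susy} into
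\begin{equation}
A_1\bar\xi=(A'\pm i\rho)\xi,\qquad 2D_\mu\xi=A_1\bar\xi,\qquad
2P_\mu^{ijkl}\bar\xi_l=A_{2\,l}{}^{ijk}\xi^l .
\label{KSE}
\end{equation}
The sign is the two-dimensional chirality. It is reversed by $\mu\to-\mu$, and we take the upper one. The first two equations allow us to write $\xi=e^{A/2}n$ with $|n|=1$.

The pairs $({\cal V},n)$ modulo $SU(8)$ form the space $E_{7(7)}/SU(7)$. In a frame where $n$ points along the eighth axis, with $a,b,c=1,\dots,7$, define
\begin{align}
Z&=A_1^{88},& B^a&=A_1^{a8},& F^{abc}&=A_{2\,8}{}^{abc},\nonumber\\
\sigma&=-2i\,\bar n_iDn^i,& \theta^a&=(Dn)^a,& e^{abc}&=2P^{abc8}.
\end{align}
The one-forms in the second line are a coframe. Products of three-forms are always summed over $a<b<c$. Eqs.~\eqref{KSE} are equivalent to the flow along the vector field $X=d/d\mu$ defined by
\begin{equation}
\sigma(X)=\rho,\qquad \theta(X)=B,\qquad e(X)=F,\qquad X(\rho)=-\rho\re Z,
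\label{flow}
\end{equation}
together with the constraints
\begin{equation}
\im Z=\rho,\qquad B^a=0,\qquad A_{2\,8}{}^{8ab}=0 .
\label{constraints}
\end{equation}
We must show that the flow preserves these constraints.

From \eqref{identities} we obtain
\begin{equation}
d\sigma=2i\,\theta\wedge\bar\theta+i\,e\wedge\bar e,\qquad
dZ=-\bar F\cdot e+2B\cdot\bar\theta-iZ\sigma .
\label{structure}
\end{equation}
The one-form $\lambda=\rho^{-2}\sigma$ is thus a symplectic potential on $(E_{7(7)}/SU(7))\times\mathbb R_+$, and
\begin{equation}
\rho^2\,\iota_Xd\lambda=2d\rho+2(\re Z)\sigma+2\im(\bar F\cdot e)-4\im(B\cdot\bar\theta)=2\,d(\rho-\im Z).
\label{ham}
\end{equation}
Up to a change of parameter, $X$ is the Hamiltonian vector field of $\rho-\im Z$. Hence the first constraint is preserved, and we impose it from now on.

The group $SO(8)$ preserves $\lambda$, $\rho$ and $Z$. If $X_T$ denotes the action of $T\in\mathfrak{so}(8)$, Noether's theorem gives the conserved charge
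\begin{equation}
J(T)=\lambda(X_T).
\end{equation}
Its components are proportional to $\rho^{-2}(Q^{IJ})^8{}_8$. By \eqref{Ttensor}, $J=0$ is equivalent to ${\cal T}_8{}^{8ij}=0$. Since ${\cal T}_8{}^{8ab}=-\frac34A_{2\,8}{}^{8ab}$ and ${\cal T}_8{}^{88a}=\frac34B^a$, this is precisely the rest of \eqref{constraints}.

We conclude that \emph{the BPS solutions are the trajectories of \eqref{flow} with $\rho=\im Z$ and $J=0$}. Appendix~\ref{appA} shows that they satisfy all the field equations.

\section{Perturbative solutions}\label{sec3}

\subsection{Expansion around the vacuum}\label{sec3A}

We use the gauge ${\cal V}=\exp\phi$. Then $P=d\phi+O(\phi^2d\phi)$, while $Q$ is even in $\phi$ and starts with a term proportional to $[\phi,d\phi]$.

For a real unit vector $\nu$, put $z^{ijk}=2\phi^{ijkl}\nu_l$. This is a complex three-form on $\nu^\perp$, and it determines $\phi$ by self-duality. We write $i_\nu$ for the operator on $\phi$ that multiplies $z$ by $i$. It is antisymmetric with respect to the inner product $\langle\phi_1,\phi_2\rangle=\re(\bar z_1\cdot z_2)$, which does not depend on $\nu$. In this subsection $n=\nu=\nu_0$, the eighth basis vector.

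The tensors $A_1,A_2$ arise from the action of $\exp\phi$ on their values at the origin, $A_1^{ij}=\delta^{ij}$, $A_{1\,ij}=\delta_{ij}$ and $A_2=0$. Each Taylor coefficient is therefore $SU(8)$-covariant and linear in $\delta^{ij}$ or $\delta_{ij}$. Consider the $U(1)$ under which an upper index $a$ has charge $-1$ and an upper index $8$ has charge $7$. Then $z$ has charge 4. Call a term of degree $p$ in $z$ and $q$ in $\bar z$ a term of type $(p,q)$. Charge conservation allows only the following values of $p-q$:
\begin{equation}
\begin{array}{c|cccc}
 &\ \delta^{88}\ &\ \delta_{88}\ &\ \delta^{ab}\ &\ \delta_{ab}\ \\ \hline
A_1^{88}&0&7&4&3\\
A_1^{a8}&-2&5&2&1\\
A_{2\,8}{}^{abc}&-6&1&-2&-3
\end{array}
\label{table}
\end{equation}
All terms are $SO(7)$-covariant. Those in the first two columns are $SU(7)$-covariant.

Under $SO(7)$,
\begin{equation}
{\rm Sym}^2\,\mathbf{35}=\mathbf1+\mathbf{27}+\mathbf{35}+\mathbf{105}+\mathbf{168}+\mathbf{294}.
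\label{sym}
\end{equation}
There is no $\mathbf7$, so \emph{every covariant vector of type $(2,0)$ or $(0,2)$ vanishes}. There is one $\mathbf{35}$, so there is a unique holomorphic cubic invariant,
\begin{equation}
C(z)=\tfrac16\sum_a*(\iota_az\wedge\iota_az\wedge z).
\end{equation}

To fix coefficients we use the three truncations of \cite{BPW}. They are $z=\alpha e^{i\zeta}z_k$ with $k=1,3,7$. Here $z_7$ is the $G_2$ three-form, $z_1$ is one of its seven monomials, and $z_3$ is the sum of three monomials sharing an index. With a suitable orientation, $|z_k|^2=k$ and $C(z_k)=\tilde k$, where $\tilde k=0,1,7$. On these subspaces \cite{BPW}
\begin{equation}
A_1^{88}=\cosh^k\!\alpha\ V_k(e^{i\zeta}\tanh\alpha),\qquad
V_1=1,\quad V_3=1+x^3,\quad V_7=1+7x^3+7x^4+x^7 .
\label{models}
\end{equation}
It follows that, for arbitrary $z$,
\begin{equation}
A_1^{88}=1+\tfrac12|z|^2+C(z)+O(z^4),\qquad A_1^{a8}=O(z^3).
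\label{A1}
\end{equation}
Inserting this in \eqref{structure} gives
\begin{equation}
\sigma=\im(\bar z\cdot dz)+O(z^3dz),\qquad
A_{2\,8}{}^{abc}=-\big(z+\overline{\partial C}\big)^{abc}+O(z^3),
\label{A2}
\end{equation}
where $dC=\partial C\cdot dz$.

\subsection{A regular form of the equations}

At $\phi=0$ we have $\rho^2J(T)=-2i\,\bar n\cdot Tn$. This vanishes for all $T$ exactly when $n$ is a phase times a real vector. Near such points we write
\begin{equation}
n=e^{i\chi}\frac{\nu+i\tau}{\sqrt{1+\tau^2}},\qquad Z=W(\sin t+i\cos t),\qquad c\equiv\cos t,
\end{equation}
with $\nu,\tau$ real, $|\nu|=1$, $\nu\cdot\tau=0$ and $W>0$. Then $\rho=Wc$, so $|t|<\pi/2$. Since $Z\propto e^{-2i\chi}$, we may use $t$ as a coordinate in place of $\chi$. By \eqref{A1},
\begin{equation}
2\chi=t-\pi/2+O(\phi^3,\phi^2\tau).
\label{chi}
\end{equation}
Here and below, $O(\cdots)$ denotes a sum of the listed monomials with coefficients analytic in all variables, also at $c=0$.

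Eq.~\eqref{structure} gives $Z'=-|F|^2+2|B|^2-i\rho Z$, and hence
\begin{equation}
t'=\frac{cU}{W},\qquad U\equiv W^2-|F|^2+2|B|^2=1+O(\phi^3,\phi^2\tau,\tau^2).
\label{U}
\end{equation}
We have $W=1+O(\phi^2,\tau^2)$, and $F$ vanishes at $\phi=0$ for every $n$. Using \eqref{A2}, the other equations of \eqref{flow} give
\begin{equation}
\phi'=-(\sin t-c\,i_\nu)\phi+O(\phi^2,\phi\tau),\qquad \nu'=O(\phi^2,\tau).
\label{near}
\end{equation}
The charge is
\begin{equation}
\rho^2J(T)=
\begin{cases}
\im(\bar z\cdot Tz)+O(\phi^2\tau,\phi^4), & T\nu=0,\\
4\,\nu\cdot T\tau+O(\tau^3,\phi^2\tau,\phi^4), & T\in\nu\wedge\mathbb R^8 .
\end{cases}
\label{Jnear}
\end{equation}
There is no $\phi^2$ term in the second line. Those generators have $U(1)$ charge $\pm8$, so such a term would be a vector of type $(2,0)$ or $(0,2)$.

Now rescale
\begin{equation}
\phi=c\,w,\qquad \tau=c^2s .
\end{equation}
By \eqref{Jnear}, $J$ is analytic in $(t,w,\nu,s)$, including at $c=0$. Regard $J$ as an antisymmetric matrix, normalized so that $j\equiv J\nu$ equals $s$ at $c=0$. Then $c^2j=\tau+O(\tau^3,\phi^2\tau,\phi^4)$. The implicit function theorem gives $\tau=O(c^2j,\phi^4)$, so $s$ is analytic in $(t,w,\nu,j)$. We can therefore use $j$ in place of $s$, and its evolution follows from the conservation of $J$.

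Divide \eqref{near} by $t'$. The term $-w\sin t$ cancels against the same term in $d\phi/dt=c\,dw/dt-w\sin t$, and everything else is divisible by $c$. We arrive at
\begin{equation}
\frac{dw}{dt}=i_\nu w+O(w^2,wj),\qquad
\frac{d\nu}{dt}=c\,O(w^2,j),\qquad
\frac{dj}{dt}=J\frac{d\nu}{dt}.
\label{regular}
\end{equation}
This system is analytic wherever $cw$ and $c^2j$ are small. That region includes the two boundaries $t=\pm\pi/2$ for arbitrary $w$, and the whole closed interval for small $w$ and $j$.

\subsection{Classification}

Take a BPS solution with $\phi\to0$ as $\mu\to-\infty$. Since $J=0$, the vector $n$ approaches the locus $\tau=0$. The coordinates above therefore apply near that end, with $j=0$ and $\tau=O(\phi^4)$. There $t'\ge c/2$, which forces $t\to-\pi/2$.

If $\phi$ vanishes at one point, it vanishes identically. Otherwise \eqref{near} and the antisymmetry of $i_\nu$ give
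\begin{equation}
(\log|\phi|)'=-\sin t+O(|\phi|),\qquad (\log|w|)'=O(|\phi|),
\end{equation}
where $O$ now denotes an ordinary bound. The first equation shows that $|\phi|$ decays exponentially. The second then shows that $w$ is bounded. Thus the right-hand side of \eqref{regular} is bounded, and $(w,\nu)$ has a limit $(w_-,\nu_-)$, with $w_-=\lim e^A\phi$.

Use $SO(8)$ to set $\nu_-=\nu_0$. This leaves $SO(7)$ and identifies $w_-$ with an element of $\Lambda^3\mathbb C^7$. At $c=0$ the error terms in \eqref{Jnear} do not contribute to $J$. So $J=0$ says exactly that
\begin{equation}
j_-=0,\qquad \im(\bar w_-\cdot Tw_-)=0\quad\text{for all }T\in\mathfrak{so}(7).
\label{data}
\end{equation}

Conversely, any data obeying \eqref{data} determine a unique solution of \eqref{regular} starting at $t=-\pi/2$. It has $J=0$, so it is a BPS solution, and \eqref{flow} continues it uniquely. By \eqref{U}, the starting point lies at $\mu=-\infty$. This proves the bijection in (i). The same argument applies at $\mu\to+\infty$.

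The constraint \eqref{data} is the moment map of $SO(7)$. By the Kempf--Ness theorem \cite{KN}, $\mathfrak M$ is the irreducible affine variety $\Lambda^3\mathbb C^7/\!/SO(7,\mathbb C)$. To find its dimension, view the $\mathbf{35}$ as traceless symmetric $8\times8$ matrices in the spinor representation. A real matrix with distinct eigenvalues satisfies \eqref{data} and has finite stabilizer, even in $SO(8)$. The 21 constraints are independent at such a point, so
\begin{equation}
\dim_{\mathbb R}\mathfrak M=70-21-21=28 .
\end{equation}

These are 28 parameters of the background, not of the choice of spinor. Indeed, suppose a background had two independent spinors of the same chirality. Their linear combinations would let us vary $\nu$ by some $T\in\nu\wedge\mathbb R^8$ at fixed $w(t)$. Such a $T$ exchanges $z$ and $\bar z$, so the variation of $i_\nu$ is $[T,i_\nu]=-2i_\nu T$. Then \eqref{regular} would give $|Tw|\le{\rm const}\,|T||w|^2$. This fails near all sufficiently small nonzero multiples of the matrix above.

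\subsection{Convergence and low orders}

The set $\mathfrak U$ consists of the data whose trajectory reaches $t=\pi/2$ at finite $w$. It is open by continuous dependence on initial data, where we use \eqref{regular} near the two ends and \eqref{flow} in between. It contains the origin, since $(w,\nu,j)=(0,\nu_0,0)$ solves \eqref{regular} on all of $[-\pi/2,\pi/2]$.

Solutions of an analytic differential equation on a compact interval depend analytically on their initial data. Hence, for $|w_-|$ below some positive radius, the Taylor series of $(w,\nu)$ in $w_-,\bar w_-$ converges uniformly on $[-\pi/2,\pi/2]$. On $J=0$, its terms of degree $m\geq2$ are
\begin{equation}
w_m(t)=e^{it}\int_{-\pi/2}^t e^{-it_1}N_m(t_1)\,dt_1,\qquad
\nu_m(t)=\int_{-\pi/2}^tM_m(t_1)\,dt_1 .
\end{equation}
Here $i=i_{\nu_0}$, and $N_m,M_m$ are the parts of degree $m$ of $dw/dt-iw$ and $d\nu/dt$ as given by \eqref{regular}. They involve only lower orders, with coefficients that are trigonometric polynomials in $t$. By induction, every term is a polynomial in $t$ and $e^{\pm it}$.

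The convergence survives the return to the coordinate $\mu$. By \eqref{U},
\begin{equation}
\mu={\rm artanh}(\sin t)+\mu_1(t),
\end{equation}
where $\mu_1=O(w_-^2)$ is analytic on the closed interval and we choose $\mu_1(0)=0$. Define $\hat t$ by $\sin\hat t=\tanh\mu$. Then
\begin{equation}
\tan\frac{\hat t}2=\frac{\tan(t/2)+\tanh(\mu_1/2)}{1+\tan(t/2)\tanh(\mu_1/2)} .
\end{equation}
For small $w_-$ this is an analytic diffeomorphism of the closed interval that fixes its ends. Therefore
\begin{equation}
\phi\cosh\mu=w\,\frac{\cos t}{\cos\hat t},\qquad
\frac{e^A}{\cosh\mu}=\frac{\cos\hat t}{W\cos t}
\end{equation}
are analytic in $(\hat t,w_-)$ up to the ends, and their series converge uniformly for $\mu\in\mathbb R$. This completes (ii). In particular the three series of \cite{KK} converge, once their integration constants are fixed by $w_-$ and by $A'(0)=0$.

We will need the first two orders. Put $w_-=-iy$, $\nu_-=\nu_0$ and $j_-=0$. We do not impose the second condition in \eqref{data} here, so $y$ is arbitrary. Eq.~\eqref{regular} gives $j=O(y^4)$, and hence $\tau=O(y^4)$. The quadratic terms in $\nu'$ come from $A_1^{a8}$ and $Q^a{}_8$. At leading order $z'\propto z$, so both are vectors of type $(2,0)$ or $(0,2)$, and they vanish. By \eqref{A2},
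\begin{equation}
\frac{dw}{dt}=iw+ie^{it}\,\overline{\partial C(w)}+O(y^3).
\end{equation}
The solution is
\begin{equation}
w=e^{it}y-\cos t\ \overline{\partial C(y)}+O(y^3),\qquad \nu=\nu_0+O(y^3).
\label{second}
\end{equation}
For $y=\epsilon e^{i\zeta_*}z_k$ this reproduces the functions $\zeta_0$, $\alpha_2$ and $\zeta_1$ of \cite{KK}, the last up to its additive constant.

\section{Entanglement entropy}\label{sec4}

Write the slice metric as $(dr^2+dx_1^2-dx_0^2)/r^2$. We consider a disk of radius $R$ centered on the interface, whereas the disk of \cite{KK} lies on one side of it. For any warp factor, the minimal surface \cite{RT} is $r^2+x_1^2=R^2$ at each $\mu$ \cite{JO,EJOTW}. With the cutoff $re^{-A}\ge\delta$, its area is
\begin{equation}
{\rm Area}=\int\frac{2R\,dr}{r\sqrt{R^2-r^2}}\int_{e^A\le r/\delta}e^Ad\mu .
\end{equation}
By \eqref{flow}, $e^Ad\mu=\lambda$ along a trajectory. The inner integral is thus the action of our Hamiltonian system.

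Near the two ends, \eqref{U} gives $\lambda=dt/(c^2U)$ with $U=1+O(c^3)$. The limit
\begin{equation}
I=\lim_{t_\pm\to\pm\pi/2}\Big(\int_{t_-}^{t_+}\lambda-\tan t_++\tan t_-\Big)
\label{Idef}
\end{equation}
therefore exists and depends analytically on the initial data. Since $|\tan t|=e^A+O(c)$, the inner integral equals $2r/\delta+I+O(\delta/r)$. Restoring $L$, we find
\begin{equation}
S=\frac{L^2}{4G_N}\Big(\frac{2\pi R}{\delta}+2I\log\frac R\delta+O(1)\Big).
\end{equation}

On the hypersurface $\rho=\im Z$, \eqref{ham} says that $\iota_Xd\lambda=0$. The variation of $\int\lambda$ over any family of trajectories is then the difference of $\lambda$ at the endpoints. At fixed $t$, \eqref{A2} and \eqref{chi} give
\begin{equation}
\sigma=\langle i_\nu\phi,d\phi\rangle-4\tau\cdot d\nu+O(c^3).
\end{equation}
Dividing by $\rho^2$ and letting $c\to0$, we obtain
\begin{equation}
dI=\vartheta_+-\vartheta_-,\qquad \vartheta=\langle i_\nu w,dw\rangle-4s\cdot d\nu .
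\label{general}
\end{equation}
This holds whether or not $J=0$. For BPS solutions $\vartheta$ vanishes along gauge orbits, because $\vartheta(X_T)=J(T)$. We may then rotate each end separately to $\nu=\nu_0$, which gives \eqref{firstlaw}. Taking an exterior derivative shows that the map $w_-\mapsto w_+$ preserves the symplectic form of $\mathfrak M$.

Next we compute the leading term of $I$. For small amplitude, \eqref{Idef} becomes
\begin{equation}
I=\int_{-\pi/2}^{\pi/2}\frac{dt}{\cos^2t}\Big(\frac1U-1\Big).
\label{Iint}
\end{equation}
Through fourth order we may set $\tau=0$, $\nu=\nu_0$ and $B=0$. The cubic terms of $A_{2\,8}{}^{abc}$ allowed by \eqref{table} are an $SU(7)$-covariant term of type $(2,1)$ and a term of type $(0,3)$. The quartic terms of $A_1^{88}$ are an $SU(7)$ invariant of type $(2,2)$ and a term of type $(4,0)$. Together with \eqref{A1} and \eqref{A2}, this gives
\begin{equation}
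1-U=4\re C+|\partial C|^2+E+\re H+O(z^5),
\label{Uexp}
\end{equation}
where $H$ is a holomorphic quartic and $E$ is an $SU(7)$ invariant of type $(2,2)$.

Under $SU(7)$, ${\rm Sym}^2\mathbf{35}$ has two irreducible components. Hence $E$ is a combination of $|z|^4$ and $\Tr h^2$, where
\begin{equation}
h^a{}_b=\tfrac12\sum_{c,d}z^{acd}\bar z_{bcd}.
\end{equation}
On the three truncations, $\Tr h^2=k(k+2)\alpha^4$ and $|\partial C|^2=9\tilde k^2\alpha^4/k$. With $x=e^{i\zeta}\tanh\alpha$, \eqref{models} gives there
\begin{equation}
U=(1-|x|^2)^{-k}\Big(|V_k|^2-\frac1k\big|(1-|x|^2)V_k'+k\bar xV_k\big|^2\Big).
\end{equation}
Comparing terms of type $(2,2)$ yields $E=\frac12k(k-1)\alpha^4$. The cases $k=1,3$ fix
\begin{equation}
E=\tfrac14\big(3|z|^4-\Tr h^2\big),
\end{equation}
and the case $k=7$ agrees with this.

Now insert $z=cw$ and \eqref{second} into \eqref{Iint}. Through fourth order the integrand is
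\begin{equation}
4c\re\big(e^{3it}C\big)-4c^2\cos2t\,|\partial C|^2+c^2\Big(|\partial C|^2+E+\re\big(e^{4it}H\big)\Big),
\end{equation}
with all invariants evaluated at $y$. The integrals of $ce^{3it}$ and $c^2e^{4it}$ vanish. Those of $c^2\cos2t$ and $c^2$ are $\pi/4$ and $\pi/2$. The result does not depend on the phase of $y$, so $I=I_4(w_-)+O(w_-^5)$, with
\begin{equation}
\boxed{\ I_4(w)=\frac\pi8\Big(3|w|^4-\Tr h(w)^2-4|\partial C(w)|^2\Big).\ }
\label{I4}
\end{equation}
This completes (iii).

The same invariant gives the map between the two sides to third order, without further integration. By \eqref{second}, $w_+=-(w_-+v_3)+O(w_-^4)$ with $v_3$ cubic. Both \eqref{general} and \eqref{I4} hold for unconstrained $w_-$. Writing $w=w_-$, we therefore have
\begin{equation}
dI_4=d\im(\bar w\cdot v_3)+2\im(\bar v_3\cdot dw).
\end{equation}
This says that $v_3=i\,\partial K/\partial\bar w$, where $K=\im(\bar w\cdot v_3)-I_4$. Euler's identity gives $\im(\bar w\cdot v_3)=2K$, so $K=I_4$ and
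\begin{equation}
w_+=-\Big(w_-+i\frac{\partial I_4}{\partial\bar w_-}\Big)+O(w_-^4).
\label{scatter}
\end{equation}

We can test this against \cite{KK}. On the three truncations, with $|w_-|^2=k\epsilon^2$,
\begin{equation}
I_4=\frac\pi2\Big(\frac{k(k-1)}2-\frac{9\tilde k^2}k\Big)\epsilon^4=0,\quad 0,\quad -21\pi\epsilon^4 .
\end{equation}
By \eqref{scatter}, the phase changes across the interface by $\Delta\zeta=\pi+2I_4/(k\epsilon^2)+O(\epsilon^3)$. This gives $\pi$, $\pi$ and $\pi-6\pi\epsilon^2$, the values found there by direct integration.

The coefficient $I$ takes both signs. Keep the four monomials of $z_7$ that omit a given index, and reverse the sign of one of them. The gradient $\partial C$ vanishes on this form. Taking $w_-$ to be $\epsilon$ times it gives $I_4=+3\pi\epsilon^4$.

\section{Discussions}\label{sec5}

We have found all supersymmetric AdS$_3$-sliced solutions of $SO(8)$ gauged supergravity with an ${\cal N}=8$ asymptotic region. The generic one preserves no continuous subgroup of $SO(8)$, so it lies outside every truncation defined by a continuous symmetry.

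In the dictionary of \cite{BPW}, $\im w_\pm$ gives fermion masses falling off as the inverse distance from the interface, and $\re w_\pm$ gives expectation values of scalar bilinears. On one side, these 70 numbers are subject only to the 21 quadratic conditions in \eqref{moduli}. Eq.~\eqref{firstlaw} resembles the relation between defect anomalies and one-point functions of marginal operators \cite{HS,Bianchi}. It would be interesting to derive it, and \eqref{I4}, in field theory.

We have not estimated the radius of convergence, nor determined the boundary of $\mathfrak U$. The RG interfaces found numerically in \cite{BPW,Arav} as limits of Janus solutions should lie on that boundary. Appendix~\ref{appB} gives an obstruction to integrating the equations by conserved charges. In the $G_2$ model there is no Noether charge, as noted in \cite{KK}, and we show that there is no hidden rational one either.

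\appendix

\section{Field equations}\label{appA}

We use the Killing spinor identities \cite{KO,BO}. Let ${\cal E}^M{}_N$, ${\cal E}^M_{ij}$ and ${\cal E}_{ijkl}$ be the Einstein, vector and scalar equations, with the vector equation dressed by $u+v$. Differentiate the supersymmetry variation of the action with respect to $\psi$ and $\chi$, and evaluate it on a bosonic background with a Killing spinor. The bosonic transformation rules of \cite{dWN} give
\begin{equation}
{\cal E}^M{}_N\gamma^N\epsilon_i+\beta_1{\cal E}^M_{ij}\epsilon^j=0,\qquad
{\cal E}_{ijkl}\epsilon^l+\beta_2\gamma_M{\cal E}^M_{[ij}\epsilon^{\phantom{M}}_{k]}=0,
\end{equation}
where $\beta_1,\beta_2$ are nonzero constants. By the AdS$_3$ symmetry, ${\cal E}^M{}_N$ is diagonal and ${\cal E}^M_{ij}$ has only a radial component.

Take $\epsilon^i$ along the eighth axis. The components $abc$ of the second identity give ${\cal E}_{abc8}=0$, and self-duality gives the remaining scalar equations. The components $ab8$ give ${\cal E}^M_{ab}=0$. The first identity with $i=a$ gives ${\cal E}^M_{a8}=0$, and with $i=8$ it gives ${\cal E}^M{}_N=0$.

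\section{No rational conserved charge in the $G_2$ model}\label{appB}

Put $x=e^{i\zeta}\tanh\alpha$, $f=\log W^2$ and $G=f_{\bar x}/f_{x\bar x}$. The BPS equations of \cite{BPW} are $x'=-(A'-i\rho)G$ and $t'=\rho(1-f_xG)$. In terms of $\eta=-e^{-2it}$ they become the rational system
\begin{equation}
\frac{dx}{d\eta}=\frac{\Gamma}{\eta(\eta-1)},\qquad
\frac{d\bar x}{d\eta}=\frac{\bar\Gamma}{\eta-1},\qquad
\Gamma=\frac G{1-f_xG}.
\label{rational}
\end{equation}
For $k=1,3$ the Noether charge $e^{3A}\zeta'\sinh^22\alpha$ is a rational first integral in $(\eta,x,\bar x)$. We show by Ziglin's method \cite{Ziglin} that for $k=7$ every rational first integral is constant.

Treat $x$ and $\bar x$ as independent, and linearize at a supersymmetric $G_2$ vacuum. After a phase rotation, $\Gamma=\delta x+m\,\delta\bar x$ with $m\ge0$. The squared scalar masses, in units of the radius of that vacuum, are $(1\pm m)(-2\pm m)$. Their known values are $4\mp\sqrt6$ \cite{BHPW}, so $m=\sqrt6$.

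The linearization of \eqref{rational} is Fuchsian. Its residues have eigenvalues $\{0,-1\}$ at both $\eta=0$ and $\eta=\infty$, and $1\pm m$ at $\eta=1$. The monodromies at $0$ and $\infty$ are therefore unipotent, while their product has eigenvalues $e^{\pm2\pi i\sqrt6}\ne1$. So they are nontrivial and fix different lines. Two such matrices generate a Zariski-dense subgroup of $SL(2,\mathbb C)$.

Suppose $\Phi$ is a nonconstant rational first integral. Its leading homogeneous part $\Phi_0$ in $(\delta x,\delta\bar x)$ is a first integral of the linearized system. After subtracting a constant from $\Phi$, we may assume that $\Phi_0$ is nonconstant. At fixed generic $\eta$, the function $\Phi_0$ is invariant under the monodromy, and hence under $SL(2,\mathbb C)$. That group is transitive on $\mathbb C^2\setminus\{0\}$, so $\Phi_0$ depends only on $\eta$. Being conserved, it is constant, which is a contradiction.

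\end{document}
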